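# A short proof of the Ballas–Marquis theorem on quasi-divisible convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballas and Marquis proved that in every dimension $d\ge 3$ there are irreducible, non-homogeneous, properly convex domains with non-compact quotients of finite volume, and that they can be chosen strictly convex or not. We give a short proof from textbook facts. It needs no convex gluing theorem, classification of cusps, projective Margulis lemma, Zariski closures or subgroup separability. Both kinds of example come from one hyperplane arrangement, defined by a congruence modulo 3 and co-oriented in two ways.

## 1. Introduction

A *properly convex domain* $\Omega\subset\mathbb{RP}^d$ is the projectivization of a non-empty open convex cone $K\subset\mathbb R^{d+1}$ whose closure contains no line. Its stabilizer $\operatorname{Aut}(\Omega)$ is a closed subgroup of $\mathrm{PGL}_{d+1}(\mathbb R)$. The domain is:

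- *strictly convex* if $\partial\Omega$ contains no non-trivial segment;
- *homogeneous* if $\operatorname{Aut}(\Omega)$ acts transitively on it;
- *reducible* if $K$ is the sum of two cones lying in complementary non-zero subspaces;
- *quasi-divisible* if its quotient by some discrete subgroup of $\operatorname{Aut}(\Omega)$ has finite Busemann volume.

**Theorem A** (Ballas–Marquis [BM, Theorem 1.1]). *For each $d\ge3$ there is an irreducible, non-homogeneous, quasi-divisible properly convex domain in $\mathbb{RP}^d$. It can be chosen strictly convex, and it can be chosen not strictly convex. In both cases the finite-volume quotient can be taken to be a non-compact manifold.*

### Previous work

The examples are obtained by bending a hyperbolic manifold, following Johnson and Millson [JM]. Marquis [Mar] proved that bending preserves proper convexity. His proof of strict convexity had a gap, and [BM] resolved the matter by classifying the cusps that bending produces.

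Later, Ballas, Cooper and Leitner [BCL] classified generalized cusps and determined which have finite volume. Bobb [Bob] realized all the non-diagonalizable types, using that classification and the separability theorem of [BHW]. For compact quotients, strictly convex examples in all dimensions are in [Ben04]. Blayac and Viaggi [BV] constructed non-strictly convex ones for all $d\geq3$ using projective cone-manifolds. To my knowledge, none of the later work shortens the proof of Theorem A in [BM].

### What is new

The contribution is the proof. We still bend, but we work directly with the piecewise linear developing map.

| Step | In [BM] | Here |
|---|---|---|
| Proper convexity | Quoted from [Mar] | One inclusion between cones (§3) |
| Irreducibility and non-homogeneity | Strong irreducibility, and Zariski density via a refinement of [Ben00] | A first-derivative test (§4) |
| Finite volume | Classification of cusp groups, horoball approximation, projective Margulis lemma | An explicit formula on a horoball (§5) |
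| Strict convexity | A criterion quoted from [CLT] | The same formula shows that the developing map is bi-Lipschitz (§5) |
| Suitable hypersurfaces | Virtual retractions [BHW] and an adaptation of [LR] | Reduction modulo 3 and the 2-colouring of a tree (§6) |

The argument applies to any bending parameter and any cusped hyperbolic manifold with a suitable hypersurface (Theorem B). We do not reprove the cusp classification or the Zariski density theorem of [BM], since neither is needed.

Several ideas are borrowed. The paraboloid coordinates and the signed count of walls in a cusp come from [BM]. Bounding the volume density by inscribing a body of volume $h^{d/2}$ comes from [Bal, BM]. Using the pole of a wall to control convexity is familiar in convex gluing; compare [Mar, BV]. The derivative test is the easy direction of a criterion of Schneider and Vidyasagar [SV]. Making hyperplanes disjoint by a congruence goes back to Millson [Mil].

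### Standard facts used

**(F1) Hilbert geometry.** Let $E$ be a properly convex domain contained in an affine chart. Its Hilbert norm at $z\in E$ is
$$\|\xi\|_{E,z}=\tfrac12\Big(\frac1{t_+}+\frac1{t_-}\Big),\qquad t_\pm=\sup\{t>0: z\pm t\xi\in E\}.$$
This norm is continuous and projectively invariant, and it decreases when $E$ grows. The associated length metric is half the logarithm of the cross-ratio. It is proper, segments are geodesics, and on an ellipsoid it is the hyperbolic metric. The density of the Busemann volume is a constant divided by the Lebesgue measure of the unit ball. In particular, if $R$ is a convex body with $R=-R$ and $z+R\subset E$, then the density at $z$ is at most $\mathrm{const}/\mathrm{Leb}(R)$.

**(F2) Hyperbolic lattices** [Rat, Chapter 12]. Let $M=\mathbb H^d/\Gamma$ be a hyperbolic manifold of finite volume. Every $\Gamma$-orbit accumulates at every point of $\partial\mathbb H^d$. There are finitely many orbits of cusp points. The stabilizer of a cusp point contains a rank $d-1$ lattice of parabolic translations. If one chooses any horoball at one point of each orbit, the images of these horoballs cover $M$ outside a compact set.

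**(F3) Arithmetic groups.** The integral points of the orthogonal group of a rational form of signature $(d,1)$, $d\geq 2$, form a lattice [BHC]. The kernel of $\mathrm{GL}_{d+1}(\mathbb Z)\to\mathrm{GL}_{d+1}(\mathbb Z/3)$ is torsion-free (Minkowski).

**(F4) Thin triangles** [BH, III.H.1.9]. In a geodesic space bi-Lipschitz to $\mathbb H^d$, each side of a geodesic triangle lies within a uniformly bounded distance of the union of the other two.

## 2. Bending

Fix $d\geq3$. On $V=\mathbb R^{d+1}$ use coordinates $(h,s,y,w)$ with $y\in\mathbb R^{d-2}$, and write $u=(s,y)$. Put
$$Q=|u|^2-2hw,\qquad L=\{Q<0,\ w>0\},\qquad \mathbb H^d=\mathbb P(L).$$
Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $Q$, and let $\mathrm O^+(Q)$ be the group preserving $Q$ and $L$. Bars denote closures in $V$. Recall that $\langle x,x'\rangle<0$ for $x\in\overline L\setminus\{0\}$ and $x'\in L$.

For a unit vector $n$, meaning $Q(n)=1$, put $W_n=L\cap n^\perp$. For unit vectors $m\neq\pm n$, the sets $W_m$ and $W_n$ are disjoint exactly when $|\langle m,n\rangle|\ge1$.

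Let $\Gamma<\mathrm O^+(Q)$ be a torsion-free non-uniform lattice, and let $M=\mathbb H^d/\Gamma$. A *wall system* is a non-empty $\Gamma$-invariant set $S$ of unit vectors such that the *walls* $W_n$, $n\in S$, are pairwise disjoint and locally finite in $L$. In particular $S\cap(-S)=\varnothing$. A wall system describes a properly embedded, co-oriented, totally geodesic hypersurface in $M$, possibly disconnected.

A *chamber* is the closure in $L$ of a component of the complement of the walls. The chambers are convex cones. They are the vertices of a tree whose edges are the walls, and each wall lies entirely in its two adjacent chambers.

Fix $\lambda>0$ with $\lambda\ne1$. Put $\varepsilon=1$ on $S$ and $\varepsilon=-1$ on $-S$. For $n\in\pm S$ define
$$b_n(x)=x+(\lambda^{\varepsilon(n)}-1)\langle n,x\rangle n .$$
This map is self-adjoint. It fixes $n^\perp$ pointwise and multiplies $n$ by $\lambda^{\varepsilon(n)}$, and $b_{-n}=b_n^{-1}$.

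Given chambers $C$ and $C'$, let $n_1,\dots,n_k$ be the unit normals of the successive walls between them. Choose their signs so that $\langle n_i,\cdot\rangle$ passes from negative to positive on the way from $C$ to $C'$. Put
$$B(C,C')=b_{n_1}\cdots b_{n_k}.$$
Since backtracking in the tree cancels, $B(C,C')B(C',C'')=B(C,C'')$. Also $B(\gamma C,\gamma C')=\gamma B(C,C')\gamma^{-1}$ for $\gamma\in\Gamma$. For a base chamber $C$, define
$$D_C(x)=B(C,C')x\quad(x\in C'),\qquad \rho_C(\gamma)=B(C,\gamma C)\gamma,\qquad K_C=D_C(L).$$
The two identities show that $\rho_C$ is a representation and that $D_C(\gamma x)=\rho_C(\gamma)D_C(x)$.

Near a wall, up to a linear isomorphism, $D_C$ is the identity on one side and $b_n$ on the other. So $D_C$ is well defined and a local homeomorphism, and $K_C$ is an open cone.

We have $D_C=B(C,C')D_{C'}$. Thus **changing the base chamber only changes everything by a linear isomorphism**. We change it freely, and often write $D,\rho,K$.

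Finally, let $\iota(\gamma)=\sum\varepsilon(n_i)$ be the signed number of walls from $C$ to $\gamma C$. Since $|\det\rho_C(\gamma)|=\lambda^{\iota(\gamma)}$, the map $\iota:\Gamma\to\mathbb Z$ is a homomorphism independent of $C$. Call $S$ *balanced* if $\iota$ vanishes on every parabolic translation in $\Gamma$.

**Theorem B.** *Let $\Omega=\mathbb P(K)$.*

1. *$\Omega$ is properly convex, and $D$ induces an equivariant homeomorphism $\mathbb H^d\to\Omega$. Hence $\rho$ is discrete and faithful in $\mathrm{PGL}(V)$, and $\Omega/\rho(\Gamma)$ is a manifold homeomorphic to $M$.*
2. *$\operatorname{Aut}(\Omega)$ is discrete. Hence $\Omega$ is irreducible and non-homogeneous.*
3. *$\Omega/\rho(\Gamma)$ has finite volume.*
4. *If $S$ is not balanced, then $\Omega$ is not strictly convex.*
5. *If $S$ is balanced, then $D:\mathbb H^d\to\Omega$ is bi-Lipschitz and $\Omega$ is strictly convex.*

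## 3. Convexity

For a unit vector $n$, consider the open convex cone
$$T_n=W_n+\mathbb R_{>0}\,n .$$
It is invariant under $b_n$. It contains every $x\in L$ with $\langle n,x\rangle>0$. Indeed, the projection of $x$ to $n^\perp$ is the midpoint of $x$ and its mirror image, so it lies in $W_n$.

**Lemma 1.** *If $\langle n,\cdot\rangle>0$ on $W_m$ and $\langle m,\cdot\rangle<0$ on $W_n$, then $T_m\subset T_n$.*

*Proof.* Write $m=z+cn$ with $c=\langle m,n\rangle$ and $0\neq z\in n^\perp$. The two walls are disjoint, so $Q(z)=1-c^2\le0$, and $z\in\pm\overline L$. On $W_n$ we have $\langle z,\cdot\rangle=\langle m,\cdot\rangle<0$, so $z\in\overline L\cap n^\perp=\overline{W_n}$.

For $x\in W_m$ we get $0>\langle z,x\rangle=-c\langle n,x\rangle$, so $c>0$. Thus $m\in\overline{T_n}$. Since $W_m\subset T_n$, it follows that $T_m\subset T_n+\overline{T_n}=T_n$. ∎

Let $C,C'$ and $n_1,\dots,n_k$ be as in §2. We claim that
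$$D_C(x')\in T_{n_1}\qquad\text{for all }x'\in C'\setminus C. \tag{1}$$
After dropping the last wall if it contains $x'$, we have $x'\in T_{n_k}$. Now apply $b_{n_k},\dots,b_{n_1}$ in turn. Each $b_{n_i}$ preserves $T_{n_i}$, and $T_{n_i}\subset T_{n_{i-1}}$ by Lemma 1. This proves (1).

**Proof of Theorem B(1).** Write $n=n_1$. On $C$, the map $D_C$ is the identity and $\langle n,\cdot\rangle\le0$.

*Injectivity.* By (1), no point outside $C$ is mapped into $C$ by $D_C$. As $C$ is arbitrary, $D$ is injective.

*Convexity.* We show by induction on $k$ that $[D(x),D(x')]\subset K$ for $x\in C$ and $x'\in C'$. Take $C$ as base chamber. The claim is clear if $x'\in C$. Otherwise, by (1),
$$x=z-tn,\qquad D_C(x')=z'+t'n,\qquad\text{with } z,z'\in W_n,\ t\ge0,\ t'>0 .$$
So the segment meets $n^\perp$ at a point $x''\in[z,z']\subset W_n$. The part $[x,x'']$ lies in $C$. The point $x''=D_C(x'')$ also belongs to the next chamber, so the other part lies in $K$ by induction.

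*Properness.* By (1), every point of $K_C$ lies in $C$ or has the form $z+tn$, where $z\in L$, $t>0$ and $\langle n,\cdot\rangle\le0$ on $C$. Therefore
$$\langle x,v\rangle<0\qquad\text{for all }x\in\overline C\setminus\{0\},\ v\in K_C. \tag{2}$$
Since $C$ spans $V$, the cone $\overline{K_C}$ contains no line. As $D$ commutes with positive scalars, it induces a homeomorphism $\mathbb H^d\to\Omega$. ∎

## 4. Automorphisms

**Lemma 2.** *The normals of the walls bounding a chamber $C$ span $V$.*

*Proof.* Suppose $z\ne0$ is orthogonal to all of them, and let $U$ be the interior of $C$. These walls cut out $C$ in $L$, so the open set $(U+\mathbb Rz)\cap L$ lies in $C$, hence in $U$.

Choose $x\in U\setminus\mathbb Rz$. Since $L$ contains no line, $x+\mathbb Rz$ meets $\partial L\setminus\{0\}$. So some point of $\partial\mathbb H^d$ has a neighbourhood meeting no wall. But the orbit of a point on a wall accumulates there by (F2), a contradiction. ∎

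**Proof of Theorem B(2).** Let $X$ be a traceless endomorphism with $e^{tX}K_C=K_C$ for all $t$. We must show that $X=0$.

If $x\in\overline C$ is a null vector, then $\langle x,e^{tX}x\rangle\le0$ by (2), with equality at $t=0$. Differentiating shows that the quadratic form $q(x)=\langle x,Xx\rangle$ vanishes at $x$.

Thus, for each wall $W_n$ of $C$, the form $q$ vanishes on the null cone of the Lorentzian space $n^\perp$. So $q=c_nQ$ on $n^\perp$ for some constant $c_n$. Two such hyperplanes meet in dimension $d-1\ge2$, where $Q$ is not identically zero. Hence all the $c_n$ equal one constant $c$.

By Lemma 2, the quadratic form $q-cQ$ vanishes on at least three distinct hyperplanes, so it is zero. Thus $X-cI$ is skew-adjoint, and taking traces gives $c=0$. So $X$ is skew-adjoint.

Now let $n$ be the outward normal of a wall of $C$, and let $C'$ be the chamber across it. Since $K_C=b_nK_{C'}$, the same argument applied to $C'$ shows that $b_n^{-1}Xb_n$ is skew-adjoint. Its adjoint is $-b_nXb_n^{-1}$, so $X$ commutes with $b_n^2$.

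Hence $X$ preserves the eigenline $\mathbb Rn$ of $b_n^2$. As $\langle n,Xn\rangle=0$, we get $Xn=0$. Lemma 2 now gives $X=0$.

So $\operatorname{Aut}(\Omega)$ is discrete, and in particular not transitive. A reducible domain has a one-parameter group of automorphisms, obtained by scaling one summand. So $\Omega$ is irreducible. ∎

## 5. The cusps

### 5.1. A formula for $D$ on a horoball

Move a given cusp point to $p=(1,0,0,0)$, so that $\langle p,\cdot\rangle=-w$. In the affine chart $w=1$,
$$\mathbb H^d=\{(h,u):h>|u|^2/2\}.$$
We call the $h$-direction *vertical*. The map $(h,u)\mapsto(u,\sqrt{2h-|u|^2})$ identifies this model with the upper half-space. The parabolic translations fixing $p$ are
$$\gamma_\tau(h,u,w)=\big(h+\tau\cdot u+\tfrac12|\tau|^2w,\ u+w\tau,\ w\big),\qquad\tau\in\mathbb R^{d-1}.$$
Those in $\Gamma$ form a lattice $\Lambda$.

Fix a non-trivial $\gamma_\tau\in\Lambda$. A wall not asymptotic to $p$ is a hemisphere in the upper half-space. It is disjoint from its image under $\gamma_\tau$, so its radius is at most $|\tau|/2$. Hence some horoball
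$$H=\{h>c+|u|^2/2\}$$
meets only vertical walls.

The vertical walls are disjoint, hence parallel. After a Euclidean change of the coordinate $u$, they are the hyperplanes $s=a$, where $a$ runs over a locally finite, possibly empty, subset of $\mathbb R$ not containing $0$.

Take as base chamber the chamber $C$ containing $H\cap\{s=0\}$. Then $p\in\overline C$, so **$\Omega$ lies in the chart $w=1$**, by (2).

The wall $s=a$ has unit normal $n_a=(a,1,0,0)$, with $\langle n_a,\cdot\rangle=s-aw$. Writing $\mu_a=\lambda^{\varepsilon(n_a)}$, we have in the chart
$$b_{n_a}(h,s,y)=\big(h+a(\mu_a-1)(s-a),\ a+\mu_a(s-a),\ y\big). \tag{3}$$
Composing these maps and their inverses gives
$$D(h,s,y)=\big(h+g(s),\ f(s),\ y\big)\qquad\text{on }H. \tag{4}$$
Here $f$ and $g$ are continuous and piecewise affine, with $f(s)=s$ and $g(s)=0$ near $0$. Moreover $f'(s)=\lambda^{k(s)}$, where $k(s)$ is the signed number of walls from $0$ to $s$.

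Put $J=f(\mathbb R)$, an open interval, and $G(s)=g(s)+s^2/2$. Then $D(H)$ is the epigraph $\{h>\Phi(u)\}$ of the continuous function on $J\times\mathbb R^{d-2}$ given by
$$\Phi(f(s),y)=c+G(s)+|y|^2/2. \tag{5}$$

In the coordinates $(h,s,y,w)$, all the matrices $b_{n_a}$ and $\gamma_\tau$ are upper triangular. Multiplying them shows that, for $\gamma\in\Lambda$,
$$\rho(\gamma)\text{ is upper triangular with diagonal }(1,\lambda^{\iota(\gamma)},1,\dots,1). \tag{6}$$
In particular $\rho(\gamma)$ fixes the vector $p$ and the linear form $w$.

A *chimney* is a set $Z=\{u\in P,\ h\ge h_0\}\subset H$, where $P$ is a compact fundamental domain for $\Lambda$. Its $\Lambda$-translates cover a horoball. By (F2), $M$ is covered by the images of a compact set and finitely many chimneys, and we may take each $h_0$ as large as we like.

### 5.2. Finite volume: proof of Theorem B(3)

It suffices to show that each $D(Z)$ has finite volume in $\Omega$. For $z=(h,u)\in D(Z)$, the coordinate $u$ lies in a fixed compact subset of $J\times\mathbb R^{d-2}$. For a small fixed $\delta>0$, put
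$$R_h=\{(\dot h,\dot s,\dot y):\ |\dot h|\le h/2,\ |\dot s|\le\delta,\ |\dot y|\le\sqrt h/2\}.$$
On $z+R_h$ the height is at least $h/2$, while $\Phi\le h/8+O(\sqrt h)$ by (5). So $z+R_h\subset D(H)\subset\Omega$ for large $h$.

The Lebesgue measure of $R_h$ is a constant times $h^{d/2}$. By (F1), the volume density on $D(Z)$ is $O(h^{-d/2})$. This is integrable at infinity because $d\ge3$. ∎

### 5.3. The unbalanced case: proof of Theorem B(4)

Choose a cusp point and $\gamma\in\Lambda$ with $\iota(\gamma)\ne0$. Inverting $\gamma$ if necessary, assume $\mu=\lambda^{\iota(\gamma)}>1$.

By (6), $\mu^{-j}\rho(\gamma)^j$ converges to a projection onto the $\mu$-eigenline. Applying this to a point of the open cone $K$ outside the kernel of the projection, we get a $\mu$-eigenvector $v\in\overline K$.

Since $\rho(\gamma)$ fixes $p$ and $w$, the vector $v$ is independent of $p$, and $w(v)=0$. Also $p\in\overline K$ and $w(p)=0$, whereas $w>0$ on $K$. So $[p,v]$ projects to a non-trivial segment in $\partial\Omega$. ∎

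### 5.4. The balanced case: proof of Theorem B(5)

We write $\asymp$ for equality up to a positive factor bounded above and below. Work at any cusp, in the coordinates of §5.1.

**Step 1: $\Omega$ lies between two paraboloids.** Since $\iota$ vanishes on $\Lambda$, the function $k$ is periodic. So $f'\asymp1$ and $J=\mathbb R$.

The formula for $D$ just to the right of a wall $s=a$ is the formula just to its left, precomposed with (3). Hence the one-sided derivatives at $a$ satisfy
$$f'_+=\mu_af'_-,\qquad g'_+=a(\mu_a-1)+\mu_ag'_-.$$
The second equation says $G'_+=\mu_aG'_-$, so $G'/f'$ extends continuously across the walls. Between walls, $f'$ is constant and $G''=1$. Therefore
$$G'(s)=f'(s)\int_0^s\frac{dt}{f'(t)} .$$
It follows that $G(s)\asymp s^2\asymp f(s)^2$. By (5), $\Phi(u)\asymp|u|^2$ for large $|u|$.

The convex set $\Omega$ contains the epigraph of $\Phi$ and contains no line. So it is the epigraph of a finite convex, hence continuous, function $\psi$ on $\mathbb R^{d-1}$.

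The group $\rho(\Lambda)$ preserves both epigraphs. By (6), it acts by affine maps commuting with vertical translations. By (4), its action on the coordinate $u$ is conjugate to that of $\Lambda$, so it is cocompact. The continuous function $\Phi-\psi$ is invariant under this action, hence bounded. Thus there are $\alpha,\beta>0$ with
$$\alpha|u|^2-\beta\le\psi(u)\le\beta|u|^2+\beta . \tag{7}$$

**Step 2: $D$ is bi-Lipschitz.** Let $E$ be the epigraph of any convex function satisfying (7). For $z=(h,u)$ with $u$ bounded and $h$ large, we claim that
$$\|(\dot h,\dot u)\|_{E,z}\asymp\frac{|\dot h|}{h}+\frac{|\dot u|}{\sqrt h}. \tag{8}$$
Indeed, the rescaling $(h',u')\mapsto(h'/h,\ u'/\sqrt h)$ sends $z$ close to $(1,0)$. It sends $E$ to a domain lying between the fixed domains
$$\{h'>\beta|u'|^2+\tfrac12\}\quad\text{and}\quad\{h'>\alpha|u'|^2-\tfrac12\}.$$
By monotonicity in (F1), the Hilbert norm at the rescaled point is uniformly comparable to the Euclidean norm. This proves (8).

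Estimate (8) applies both to $\mathbb H^d$ on a chimney $Z$ and to $\Omega$ on $D(Z)$. On $Z$, the map (4) changes $h$ by a bounded amount, and its derivative on each chamber is
$$(\dot h,\dot s,\dot y)\mapsto(\dot h+g'\dot s,\ f'\dot s,\ \dot y),$$
with $g'$, $f'$ and $1/f'$ bounded. So $D$ distorts norms by a bounded factor on $Z$.

The same holds on any compact set, where $D$ is given by finitely many projective maps. By equivariance it holds everywhere. Both $D$ and $D^{-1}$ send segments to finite broken lines, so $D$ is bi-Lipschitz.

**Step 3: $\Omega$ is strictly convex.** By (F4), triangles in $\Omega$ are uniformly thin. This is known to imply strict convexity [Ben04], and we recall the argument.

Work in a chart where $\Omega$ is bounded, and suppose $[a,b]$ is a maximal non-trivial segment in $\partial\Omega$. Fix $o\in\Omega$. Take $a_j\in[o,a)$ and $b_j\in[o,b)$ tending to $a$ and $b$, and put $x_j=(a_j+b_j)/2$.

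By thinness, after passing to a subsequence and possibly exchanging $a$ and $b$, there are points $z_j\in[o,a_j]$ with $d_\Omega(x_j,z_j)$ bounded. Since $x_j$ leaves every compact subset of $\Omega$, so does $z_j$. Hence $z_j\to a$.

Let $a'_j$ be the point where the ray from $x_j$ through $z_j$ leaves $\Omega$. Any limit point of $a'_j$ lies in $\partial\Omega$ on the line $ab$, at or beyond $a$. By maximality, $a'_j\to a$. Then
$$2\,d_\Omega(x_j,z_j)\ge\log\frac{|a'_j-x_j|}{|a'_j-z_j|}\longrightarrow\infty,$$
a contradiction. ∎

## 6. Proof of Theorem A

By Theorem B, with $\lambda=2$ say, it remains to find one unbalanced and one balanced wall system. Put
$$\Gamma=\{\gamma\in\mathrm O^+(Q)\cap\mathrm{GL}_{d+1}(\mathbb Z):\gamma\equiv I \pmod 3\},\qquad e=(0,1,0,0),\qquad S=\Gamma e .$$
By (F3), $\Gamma$ is a torsion-free lattice. It is non-uniform, because it contains the parabolic translation
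$$\gamma_*(h,s,y,w)=(h+6s+18w,\ s+6w,\ y,\ w).$$

Every element of $S$ is an integral unit vector congruent to $e$ modulo 3. So for $m,n\in S$ we have $\langle m,n\rangle\equiv1\pmod 3$. This gives $m\ne-n$ and $|\langle m,n\rangle|\ge1$, so distinct elements of $S$ have disjoint walls.

The unit normals of the hyperplanes meeting a compact subset of $\mathbb H^d$ form a bounded set. Since $S\subset\mathbb Z^{d+1}$, the walls are locally finite. Thus $S$ is a wall system.

**The non-strictly convex example.** The walls asymptotic to $p$ are parallel to $W_e=\{s=0\}$, so their normals have the form $\pm n_a=\pm(a,1,0,0)$. The congruence forces the plus sign for the normal that belongs to $S$.

Take a point $x$ on no wall, with $-6<s(x)<0$, in a horoball at $p$ that meets only vertical walls. The segment from $x$ to $\gamma_*x$ crosses $W_e$, and every wall it crosses counts $+1$. Hence $\iota(\gamma_*)>0$, and $S$ is not balanced.

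**The strictly convex example.** Keep the same walls, and colour the tree of chambers alternately black and white. Let $\Gamma'\le\Gamma$ be the subgroup of index at most 2 that preserves the colours. Let $S'$ consist of the unit normals pointing from white to black. This is a wall system for $\Gamma'$.

For $\gamma\in\Gamma'$, the path from a chamber $C$ to $\gamma C$ crosses an even number of walls, with alternating signs. Hence $\iota=0$ on $\Gamma'$, and $S'$ is balanced.

In both cases Theorem B gives an irreducible, non-homogeneous, properly convex domain with a non-compact manifold quotient of finite volume. The domain is not strictly convex for $(\Gamma,S)$, and it is strictly convex for $(\Gamma',S')$. ∎
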